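\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Instability by Blow-up for the Double Dispersion Equation]{A short proof of instability by blow-up of traveling waves for the double dispersion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erbay, Erbay and Erkip proved that traveling waves of the double dispersion equation $u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=-(|u|^{p-1}u)_{xx}$, where $p>1$ and $a>b>0$, are unstable by blow-up when their velocity satisfies an explicit condition $c^{2}<c_{0}^{2}$. We give a short, self-contained proof of this theorem. The constrained minimization problems of the original proof are replaced by two elementary inequalities, which show that the quadratic form in the virial identity cannot fall to its value at the traveling wave. A small addition to the argument gives instability by blow-up for some velocities beyond $c_{0}$, and for slow waves when $a\leq b$.
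\end{abstract}

\maketitle

\section{Introduction}

This note deals with traveling waves $u=\phi_{c}(x-ct)$ of the double dispersion equation
\begin{equation}
 u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=-(|u|^{p-1}u)_{xx}, \label{dde}
\end{equation}
with $a,b>0$ and $p>1$. Such a wave is \emph{unstable by blow-up} if each of its neighborhoods in the energy space contains initial data whose solution blows up in finite time. We give a simple proof of the theorem of Erbay, Erbay and Erkip \cite{EEE} that slow waves have this property when $a>b$.

Equation \eqref{dde} models strain waves in elastic rods \cite{samsonov}. It belongs to a class of nonlocal wave equations for which the Cauchy problem, thresholds for blow-up and traveling waves were studied in \cite{BEE}, \cite{EEE-NA} and \cite{EEE-JMAA}, respectively.

Two limiting cases were understood first. For $a=1$, $b=0$, \eqref{dde} is the generalized Boussinesq equation. Its traveling waves are orbitally stable for $(p-1)/4<c^{2}<1$ \cite{BS} and orbitally unstable for all other $c^{2}<1$ \cite{liu93,LOWX}. Instability by blow-up is due to Liu \cite{liu95} for $c=0$ and to Liu, Ohta and Todorova \cite{LOT} for $0<c^{2}<\frac{p-1}{2(p+1)}$. For $a=b$ it was proved in \cite{EEE-JMAA} for $c^{2}<\frac{p-1}{p+3}$. The main theorem of \cite{EEE} connects these two ranges: if $a>b>0$, then $\phi_{c}$ is unstable by blow-up whenever $c^{2}<c_{0}^{2}$, where
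\begin{equation}
 c_{0}^{2}=\frac{p-1}{p+1}\left[1+\left(1-\frac{b(p+3)(p-1)}{a(p+1)^{2}}\right)^{1/2}\right]^{-1}. \label{c0}
\end{equation}

The difficulty in that theorem is to bound from below a quadratic form $J(u)$ which occurs in the virial identity. The proof in \cite{EEE}, the only one we know of, starts from the fact that $\phi_{c}$ minimizes the action on the Nehari manifold. This is imported from \cite{EEE-NA,EEE-JMAA}, where the minimizer is produced by concentration-compactness. A scaling argument in the manner of Le Coz \cite{lecoz} then transfers the minimizing property to a one-parameter family of constraints. Finally, the parameter is tuned so that $J$ is a combination of the action and the constraint, and the resulting constants are computed and found to cancel.

Our purpose is to show that these steps can be omitted, by using a level set of $J$ itself as the barrier. On the ellipsoid $J(u)=J(\phi_{c})$ the action is at least that of $\phi_{c}$, so a solution with smaller action cannot cross it. This follows from the arithmetic--geometric mean inequality and the sharp Gagliardo--Nirenberg inequality of Sz.-Nagy \cite{nagy}, which we also prove in a few lines. The hypotheses $c^{2}<c_{0}^{2}$ and $a>b$ serve only to place one exponent between $0$ and $1$. The only result we quote is the textbook local existence theorem for semilinear evolution equations.

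The rest of the argument is not new. Invariant sets below the ground state level go back to Payne and Sattinger \cite{PS}, and the control of norms by a sharp Gagliardo--Nirenberg inequality is familiar from the Schr\"odinger equation \cite{weinstein,HR}. The initial data, the virial identity and the use of Levine's concavity method \cite{levine} are those of \cite{EEE}; see also \cite{OT,LOT}. Our contribution is the barrier of Lemma \ref{barrier}, its application to $J$, and the extension in Theorem \ref{more}.

Section 2 sets up the Cauchy problem and proves the two inequalities. Section 3 contains the proof of the theorem of \cite{EEE}. Section 4, which that proof does not need, enlarges the range of parameters.

All functions are real-valued, and integrals in $x$ are over $\mathbb{R}$. We write $\langle f,g\rangle$ for the inner product of $L^{2}$ and $D_{x}$ for $\partial/\partial x$. On $H^{1}$ we use $\langle f,g\rangle_{b}=\langle f,g\rangle+b\langle f_{x},g_{x}\rangle$ and the associated norm $\|f\|_{b}$. The norm $\|f\|_{a}$ is defined likewise.

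\section{A Sharp Inequality and Invariant Sets}

\subsection{Preliminaries: The Cauchy Problem and Conservation Laws}

As in \cite{EEE}, we write \eqref{dde} as a system for $U=(u,w)$,
\begin{equation}
 u_{t}=w_{x},\qquad w_{t}=(1-bD_{x}^{2})^{-1}\left[(1-aD_{x}^{2})u_{x}-(|u|^{p-1}u)_{x}\right], \label{sys}
\end{equation}
with energy and momentum
\[
 E(U)=\frac12\|w\|_{b}^{2}+\frac12\|u\|_{a}^{2}-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad M(U)=\langle u,w\rangle_{b}.
\]
The following is standard (compare \cite{BEE,EEE-NA}). We recall the proof to make clear that it covers every $p>1$.

\begin{theorem}\label{local}
For each $U_{0}\in H^{1}\times H^{1}$, \eqref{sys} has a unique maximal solution $U\in C([0,T),H^{1}\times H^{1})\cap C^{1}([0,T),L^{2}\times L^{2})$ with $U(0)=U_{0}$. It conserves $E$ and $M$. If $T<\infty$, then $\|U(t)\|_{H^{1}\times H^{1}}\to\infty$ as $t\to T$.
\end{theorem}

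\begin{proof}
By the Fourier transform, the linear part of \eqref{sys} generates a strongly continuous group $G(t)$ on $H^{1}\times H^{1}$ which preserves $\|u\|_{a}^{2}+\|w\|_{b}^{2}$ and $M$. The nonlinear term $n(u)=-(1-bD_{x}^{2})^{-1}(|u|^{p-1}u)_{x}$ is Lipschitz from bounded sets of $H^{1}$ to $H^{1}$, because $|u|^{p-1}u$ is Lipschitz from such sets to $L^{2}$. For a nonlinearity which is Lipschitz on bounded sets, Duhamel's equation has a unique maximal continuous solution, whose norm tends to infinity if $T<\infty$ \cite[Chapter 6, Theorem 1.4]{pazy}. By \eqref{sys} this solution is $C^{1}$ in $L^{2}\times L^{2}$. Since $G(-t)U(t)$ is $C^{1}$ in $H^{1}\times H^{1}$, with derivative $G(-t)(0,n(u))$, we have
\begin{gather*}
 \frac12\frac{d}{dt}\left(\|u\|_{a}^{2}+\|w\|_{b}^{2}\right)=\langle w,n(u)\rangle_{b}=\langle u_{t},|u|^{p-1}u\rangle=\frac{1}{p+1}\frac{d}{dt}\|u\|_{L^{p+1}}^{p+1},\\
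 \frac{d}{dt}M=\langle u,n(u)\rangle_{b}=\langle u_{x},|u|^{p-1}u\rangle=0. \qedhere
\end{gather*}
\end{proof}

\subsection{Pohozaev Identities and the Barrier}

Fix $c$ with $c^{2}<\min\{1,a/b\}$ and put
\[
 A=1-c^{2},\qquad B=a-bc^{2},\qquad q=\frac{p-1}{4},\qquad F(s)=\frac{A}{2}s^{2}-\frac{|s|^{p+1}}{p+1}.
\]
The profile $\phi=\phi_{c}$ is the nonzero decaying solution of $B\phi''=F'(\phi)$. Up to translation and sign, which are symmetries of \eqref{sys},
\[
 \phi(x)=\left[\frac{(p+1)A}{2}\operatorname{sech}^{2}\left(\frac{p-1}{2}\sqrt{\frac{A}{B}}\,x\right)\right]^{\frac{1}{p-1}}.
\]
The corresponding solution of \eqref{sys} has initial value $\Phi_{c}=(\phi,-c\phi)$. The conserved action $S=E+cM$ can be written as
\begin{equation}
 S(U)=\frac12\|w+cu\|_{b}^{2}+V(u),\qquad V(u)=\int\Big(\frac{B}{2}u_{x}^{2}+F(u)\Big)dx. \label{action}
\end{equation}
Let $d=S(\Phi_{c})=V(\phi)$. Multiplying the profile equation by $\phi$ and by $\phi'$ and integrating, we find
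\begin{equation}
 A\|\phi\|_{L^{2}}^{2}+B\|\phi'\|_{L^{2}}^{2}=\|\phi\|_{L^{p+1}}^{p+1},\qquad \frac{B}{2}(\phi')^{2}=F(\phi). \label{poh}
\end{equation}
The second identity gives $d=B\|\phi'\|_{L^{2}}^{2}=A\|\phi\|_{L^{2}}^{2}-\frac{2}{p+1}\|\phi\|_{L^{p+1}}^{p+1}$. Together with the first, this yields
\begin{equation}
 A\|\phi\|_{L^{2}}^{2}=\frac{q+1}{q}\,d,\qquad B\|\phi'\|_{L^{2}}^{2}=d,\qquad \frac{2}{p+1}\|\phi\|_{L^{p+1}}^{p+1}=\frac{d}{q}. \label{norms}
\end{equation}
We compare $u\in H^{1}$ with $\phi$ through the ratios
\[
 X=\frac{\|u\|_{L^{2}}^{2}}{\|\phi\|_{L^{2}}^{2}},\qquad
 Y=\frac{\|u_{x}\|_{L^{2}}^{2}}{\|\phi'\|_{L^{2}}^{2}},\qquad
 Z=\frac{\|u\|_{L^{p+1}}^{p+1}}{\|\phi\|_{L^{p+1}}^{p+1}}.
\]
By \eqref{norms}, $V(u)=\frac{d}{2q}\left[(q+1)X+qY-Z\right]$, and so
\begin{equation}
 V(u)\geq d\quad\Longleftrightarrow\quad Z\leq 1+(q+1)(X-1)+q(Y-1). \label{equiv}
\end{equation}

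The first lemma is the inequality of Sz.-Nagy \cite{nagy}. We derive it from the classical bound for one-dimensional energies that is often named after Bogomolny \cite{bogomolny}.

\begin{lemma}\label{GN}
For every nonzero $u\in H^{1}$ we have $Z\leq X^{q+1}Y^{q}$.
\end{lemma}

\begin{proof}
Replacing $u$ by $\lambda u(x/\mu)$, with $\lambda,\mu>0$, multiplies both sides by $\lambda^{p+1}\mu$ and $X/Y$ by $\mu^{2}$. We may therefore assume that $\max|u|=\phi(0)$ and $X=Y$. By \eqref{poh}, $F\geq0$ on $[0,\phi(0)]$, so $F(u)\geq0$. As $|u|$ goes from $0$ to $\phi(0)$ and back to $0$,
\[
 V(u)\geq\int|u_{x}|\sqrt{2BF(u)}\,dx\geq2\int_{0}^{\phi(0)}\sqrt{2BF(s)}\,ds.
\]
For $u=\phi$ both inequalities are equalities, by \eqref{poh} and because $\phi$ is monotone on each side of $0$. Hence $V(u)\geq d$. Now \eqref{equiv} and Bernoulli's inequality give $Z\leq1+(2q+1)(X-1)\leq X^{2q+1}=X^{q+1}Y^{q}$.
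\end{proof}

\begin{lemma}\label{barrier}
Let $\frac{q}{q+1}\leq\tau\leq1$. If $X+\tau Y=1+\tau$, then $V(u)\geq d$. Consequently, the set
\[
 \Sigma_{\tau}=\left\{U\in H^{1}\times H^{1}:\ S(U)<d,\ \ X+\tau Y>1+\tau\right\}
\]
is invariant under the flow of \eqref{sys}.
\end{lemma}

\begin{proof}
The condition on $\tau$ says that $r=q+1-q/\tau$ lies in $[0,1]$. The weighted arithmetic--geometric mean inequality gives both $XY^{\tau}\leq1$ and $X^{r}\leq1+r(X-1)$. Using Lemma \ref{GN} and $Y-1=-(X-1)/\tau$, we obtain
\[
 Z\leq X^{r}(XY^{\tau})^{q/\tau}\leq1+r(X-1)=1+(q+1)(X-1)+q(Y-1).
\]
Thus $V(u)\geq d$ by \eqref{equiv}. A solution that starts in $\Sigma_{\tau}$ has $V(u)\leq S(U)<d$ at all times, so the continuous function $X+\tau Y$ never takes the value $1+\tau$.
\end{proof}

\section{Instability by Blow-up}

We first record the algebra behind the virial identity. Let
\[
 R(U)=\|w\|_{b}^{2}-\|u\|_{a}^{2}+\|u\|_{L^{p+1}}^{p+1}=2(q+1)\|w\|_{b}^{2}+2q\|u\|_{a}^{2}-(p+1)E(U).
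\]
Substituting $\|w\|_{b}^{2}=\|w+cu\|_{b}^{2}-2cM(U)-c^{2}\|u\|_{b}^{2}$ gives
\begin{equation}
 R(U)=2(q+1)\|w+cu\|_{b}^{2}+J(u)-I(U), \label{virial}
\end{equation}
where $I=(p+1)S+2cM$ is conserved and $J(u)=2q\|u\|_{a}^{2}-2(q+1)c^{2}\|u\|_{b}^{2}$. The first identity in \eqref{poh} says that $R(\Phi_{c})=0$, so
\begin{equation}
 J(\phi)=I(\Phi_{c}). \label{balance}
\end{equation}
Moreover, by \eqref{norms},
\begin{equation}
 J(u)=2d(\alpha X+\beta Y),\qquad \alpha=\frac{q+1}{q}\Big(q-\frac{c^{2}}{A}\Big),\qquad \beta=q-\frac{bc^{2}}{B}. \label{J}
\end{equation}

We can now prove the main theorem of \cite{EEE}.

\begin{theorem}\label{main}
Let $a>b>0$, $p>1$ and $c^{2}<c_{0}^{2}$, with $c_{0}^{2}$ as in \eqref{c0}. Then every neighborhood of $\Phi_{c}$ in $H^{1}\times H^{1}$ contains initial data $U_{0}$ for which the $H^{1}\times H^{1}$ norm of the solution of \eqref{sys} tends to infinity in finite time.
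\end{theorem}

\begin{proof}
\emph{Step 1: the initial data.} Let $\lambda>1$. By \eqref{action} and \eqref{poh},
\[
 S(\lambda\Phi_{c})=\Big(\frac{\lambda^{2}}{2}-\frac{\lambda^{p+1}}{p+1}\Big)\|\phi\|_{L^{p+1}}^{p+1}<S(\Phi_{c}),
\]
and $cM(\lambda\Phi_{c})=-\lambda^{2}c^{2}\|\phi\|_{b}^{2}\leq cM(\Phi_{c})$. Hence $\lambda\Phi_{c}$ lies in the open set defined by
\begin{equation}
 S(U)<d,\qquad I(U)<I(\Phi_{c}),\qquad X>1,\qquad Y>1. \label{data}
\end{equation}
Derivatives of $H^{2}$ functions are dense in $H^{1}$, as one sees by removing the frequencies near zero. So, arbitrarily close to $\Phi_{c}$, there is $U_{0}=(u_{0},w_{0})$ satisfying \eqref{data} with $u_{0}=(v_{0})_{x}$ and $v_{0}\in H^{2}$. Let $U=(u,w)$ be its solution, with maximal interval $[0,T)$.

\emph{Step 2: the lower bound for $J$.} From \eqref{J},
\begin{equation}
 \begin{gathered}
 \alpha-\beta=\frac{a}{B}-\frac{(q+1)c^{2}}{qA}=\frac{b(p+3)c^{4}-2a(p+1)c^{2}+a(p-1)}{(p-1)AB},\\
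 \beta-\frac{q}{q+1}\,\alpha=\frac{(a-b)c^{2}}{AB}.
 \end{gathered} \label{ab}
\end{equation}
The first expression is positive, since $c_{0}^{2}$ is the smaller root of its numerator as a quadratic in $c^{2}$. The second is nonnegative, since $a>b$. Adding them shows that $\alpha>0$, and therefore $\tau=\beta/\alpha$ lies in $[\frac{q}{q+1},1]$. As $U_{0}\in\Sigma_{\tau}$, Lemma \ref{barrier} and \eqref{J} give
\begin{equation}
 J(u(t))>J(\phi)>0\qquad\text{for }0\leq t<T. \label{lower}
\end{equation}

\emph{Step 3: concavity.} Suppose that $T=\infty$. Put $v(t)=v_{0}+\int_{0}^{t}w(s)\,ds$. Then $v_{x}=u$, so $v$ is continuous in $H^{2}$ and $C^{1}$ in $H^{1}$. The function $H=\frac12\|v\|_{b}^{2}$ is positive, since $u\neq0$ by \eqref{lower}. We have $H'=\langle v,w\rangle_{b}$ and, by \eqref{sys},
\[
 H''=\|w\|_{b}^{2}+\langle(1-bD_{x}^{2})v,w_{t}\rangle=R(U).
\]
Hence \eqref{virial}, \eqref{balance} and \eqref{lower} yield
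\[
 H''\geq2(q+1)\|w+cu\|_{b}^{2}+\delta,\qquad \delta=I(\Phi_{c})-I(U_{0})>0.
\]
Since $\langle v,u\rangle_{b}=\langle v,v_{x}\rangle_{b}=0$, the Cauchy--Schwarz inequality gives
\[
 (H')^{2}=\langle v,w+cu\rangle_{b}^{2}\leq2H\|w+cu\|_{b}^{2}\leq\frac{HH''}{q+1}.
\]
This means that $H^{-q}$ is concave. A positive concave function on $[0,\infty)$ is nondecreasing, so $H$ is bounded, which contradicts $H''\geq\delta$. Thus $T<\infty$, and the norm of $U(t)$ tends to infinity by Theorem \ref{local}.
\end{proof}

\section{A Larger Instability Region}

Steps 1 and 3 work for all $a,b>0$ and $c^{2}<\min\{1,a/b\}$. Instability by blow-up therefore holds whenever \eqref{lower} does. Since the solution stays in $\Sigma_{1}$, only the part of the ellipsoid $J(u)=J(\phi)$ on which $X+Y>2$ has to be a barrier. This allows more values of $\tau$.

\begin{theorem}\label{more}
Let $a,b>0$, $p>1$ and $c^{2}<\min\{1,a/b\}$. Suppose that the numbers in \eqref{J} satisfy
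\begin{equation}
 \alpha>0,\qquad\beta>0,\qquad\Big(\frac{\beta}{\alpha}-1\Big)^{2}\leq\frac{8}{p+3}. \label{cond}
\end{equation}
Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{proof}
Take $U_{0}$ as in Step 1 and let $\tau=\beta/\alpha$. Since $U_{0}\in\Sigma_{1}$, Lemma \ref{barrier} gives $X+Y>2$ and $V(u)<d$ at all times. Initially $X+\tau Y>1+\tau$. To prove \eqref{lower} it is thus enough to show that
\begin{equation}
 X+Y>2,\qquad X+\tau Y=1+\tau \label{segment}
\end{equation}
imply $V(u)\geq d$. By Lemma \ref{GN} and \eqref{equiv}, it suffices to show that they imply $g\leq0$, where
\[
 g(X,Y)=X^{q+1}Y^{q}-1-(q+1)(X-1)-q(Y-1).
\]
For $\tau=1$ there is nothing to prove. Otherwise \eqref{segment} describes, in the positive quadrant, the open segment from $(1,1)$ to a point $P$. If $\tau>1$, then $P=(1+\tau,0)$ and $g(P)=q-1-(q+1)\tau<0$. If $\tau<1$, then $P=(0,1+1/\tau)$ and $g(P)=q-q/\tau<0$. The second derivative of $g$ in the direction $(\tau,-1)$ of the segment is
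\[
 qX^{q+1}Y^{q-2}\left[(q+1)(\rho-1)^{2}-2\right],\qquad\rho=\frac{\tau Y}{X}.
\]
Along the segment $\rho$ moves monotonically from $\tau$, through $1$, to $0$ or $\infty$. By \eqref{cond} the bracket is nonpositive at $\rho=\tau$. So $g$ is concave on an initial part of the segment and convex on the remainder, if there is one. On the first part $g\leq0$, because $g$ and its gradient vanish at $(1,1)$. On the second part $g\leq0$, because this holds at both ends.
\end{proof}

Theorem \ref{more} goes beyond Theorem \ref{main} in two ways.
\begin{itemize}
\item Let $a>b$. At $c^{2}=c_{0}^{2}$, \eqref{ab} gives $\alpha=\beta>0$. Hence \eqref{cond} holds in a neighborhood of $c_{0}^{2}$, and $c_{0}$ is never the sharp threshold for instability by blow-up. For example, if $p=5$ and $a=2b$, then $c_{0}^{2}=(3-\sqrt5)/2\approx0.382$, while \eqref{cond} holds for $c^{2}\leq(4-\sqrt7)/3\approx0.451$.
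\item Let $a\leq b$; the case $a<b$ was left open in \cite{EEE}. At $c=0$ we have $\alpha=q+1$ and $\beta=q$, so \eqref{cond} holds for all small $|c|$. If $1<p\leq5$, it holds for all $c^{2}<\frac{a}{b}\cdot\frac{p-1}{p+3}$, since then $0<\beta<\alpha$ by \eqref{J} and \eqref{ab}.
\end{itemize}
We do not claim that \eqref{cond} is sharp, and we do not know whether every orbitally unstable wave $\phi_{c}$ is unstable by blow-up.

\end{document}
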